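\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1: \ }}
\def\endproof{\hfill$\square$\medskip}

\def\k{\mathbf{k}}
\def\x{\mathbf{x}}
\def\n{\mathbf{n}}
\def\t{\mathbf{t}}
\def\K{\mathcal{K}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\rank{\mathrm{rk}}

\title{Counting Syzygies of Matroid Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Tutte polynomial of a matroid with many disjoint bases
gives almost all Betti numbers of its Stanley-Reisner ideal, up to an
exponentially small relative error. Logarithmically many bases suffice.
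The Betti numbers approach a binomial distribution once the number of
disjoint bases also outgrows the cube root of the rank. Both thresholds have
the optimal order. These results apply to the cographic Lawrence ideals
of highly connected graphs. For complete multipartite graphs we compute
all Betti numbers exactly, extending the formulas of Novik, Postnikov
and Sturmfels \cite{NPS} for the last one.
\end{abstract}

\maketitle

\section{Betti Numbers from the Tutte Polynomial}
\label{sec:intro}

The Hilbert series of a graded ring records alternating sums of its
Betti numbers, and one would like to know when the individual Betti
numbers can be recovered from it. We study this question for matroids,
where the Hilbert series is a specialization of the Tutte polynomial.

Let $M$ be a matroid of rank $r\geq 1$ on a set $E$ with $m$ elements,
and put $g=m-r$. Let $I_M\subset \k[\x]=\k[x_e : e\in E]$ be the ideal
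generated by the monomials $\prod_{e\in C}x_e$, where $C$ runs over the
circuits of $M$. In the terminology of \cite{NPS}, this is the
{\it matroid ideal\/} of the dual matroid $M^*$. We write $\beta_i$ for
the $i$-th Betti number of $\k[\x]/I_M$. The polynomial
$$
\psi(q) \quad = \quad \beta_0+\beta_1q+\cdots+\beta_gq^g
$$
is the {\it cocharacteristic polynomial\/} of $M^*$.

Stanley \cite[Theorem~9]{St77} expressed $\beta_i$ as a sum of M\"obius
invariants. Novik, Postnikov and Sturmfels \cite{NPS} realized the
$\beta_i$ as the face numbers of a bounded complex when $M$ is
orientable, and Swartz \cite{Sw} gave a cellular realization for all
$M$. For regular matroids the $\beta_i$ are also the Betti numbers of a
unimodular Lawrence ideal, and the face numbers of an arrangement on a
torus \cite{BPS}, \cite[\S 4]{NPS}. If $M$ is the cycle matroid of a
graph, then this Lawrence ideal is the {\it cographic ideal\/} of the graph.

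The last Betti number is the value $\beta_g=T_M(0,1)$ of the Tutte
polynomial. It is computed in \cite[\S 5]{NPS} for complete and complete
bipartite graphs; see also \cite{KL}. The same section raises the problem
of expressing all of $\psi$ through $T_M$. An exact expression cannot
exist. Johnsen, Roksvold and Verdure \cite[\S 6]{JRV} observed this for
graded Betti numbers, and a well-known pair of matroids shows it for
$\psi$.

\begin{example} \rm
Consider two configurations of rank $3$ with seven elements. The first is
a four-point line together with two general points, one of which is
doubled. The second is a triangle with one general point on each side,
and one of these three points is doubled. Each configuration has one
dependent pair, nine triples of rank $2$, one quadruple of rank $2$, and
no larger non-spanning set. So their Tutte polynomials agree. But they
have $10$ and $9$ lines, respectively, and hence their duals have
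$\beta_1=10$ and $\beta_1=9$.
\end{example}

Our main result says that an approximate expression does exist, for a
large class of matroids. Define integers $t_i$ by
\begin{equation}
\label{eq:t}
t(q) \quad = \quad \sum_{i\in\mathbb{Z}} t_i\,q^i
\quad = \quad (1+q)^g\;T_M(-1/q,\,1).
\end{equation}
Throughout the paper $N\geq 2$ is a real number which is at least the
number of rank one flats of $M$. In particular, $N\geq r$.

\begin{theorem}
\label{th:tutte}
Suppose that $M$ has $k$ pairwise disjoint bases. Let $0\leq i\leq g$,
put $\delta=(i+r)/m$, and assume that $\delta k\geq 90\ln N$.

\smallskip
\noindent
{\rm\bf (a)} \ We have $\,|\beta_i-t_i|\,\leq\, e^{-\delta k/25}\,\beta_i$.

\smallskip
\noindent
{\rm\bf (b)} \ At most $\,e^{-\delta k/25}\,\beta_i\,$ of the minimal
$i$-th syzygies have degree different from $i+r$.
\end{theorem}

Thus the minimal free resolution is almost pure, apart from an initial
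segment whose relative length is $O(k^{-1}\ln N)$. Our second result
describes the shape of the Betti sequence. Put $\beta=\psi(1)$.

\begin{theorem}
\label{th:binomial}
If $M$ has $k\geq 360\ln N$ pairwise disjoint bases, then
$$
\sum_{i=0}^g\;\left|\,\frac{\beta_i}{\beta}-2^{-g}\binom{g}{i}\right|
\quad \leq \quad 5\left(\frac{r}{k^3}\right)^{1/4}+\;4\,e^{-k/100}.
$$
\end{theorem}

In particular, the Betti numbers are asymptotically Gaussian when the
right-hand side tends to zero. Ein, Erman and Lazarsfeld \cite{EEL}
found this behavior for random Betti tables and for curves of large
degree, and Erman and Yang \cite{EY} found it for random flag complexes.
Examples~\ref{ex:log} and~\ref{ex:cube} show that the thresholds $\ln N$
and $r^{1/3}$ cannot be lowered by more than a constant factor.

A $2k$-edge-connected graph has $k$ disjoint spanning trees \cite{NW,Tu},
and for a graph on $n\geq 3$ vertices we may take $N=\binom{n}{2}$.
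Hence Theorem~\ref{th:tutte} applies to the cographic ideals of all
graphs whose edge connectivity exceeds a constant times $\ln n$.
For complete and complete multipartite graphs we give an exact
generating function for $\psi$ (Theorem~\ref{th:exact}), and for
complete graphs an asymptotic formula for the individual Betti numbers
(Corollary~\ref{cor:Kn}).

Our results are enumerative, and they fall short of the main structural
questions about $I_M$. We do not settle Stanley's conjecture \cite{St77}
that the $h$-vector of $\k[\x]/I_M$ is a pure $O$-sequence. Nor do we
decide whether the minimal resolution of $I_M$ is always supported on a
{\it regular\/} CW-complex, as it is in the orientable case.

\bigskip

\section{Rows of the Betti Table}
\label{sec:rows}

In this section we compare the syzygies attached to different flats of
$M$. For a subset $H\subseteq E$ set
$$
c(H) \quad = \quad T_{M|H}(0,1) \quad = \quad
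\sum_{I\subseteq H \text{ independent}} (-1)^{\rank(H)-|I|}.
$$
Fix a linear order on $E$. We call a basis $B$ of $M|H$
{\it good in $H$\/} if for every $e\in B$ there is an element
$f\in H\setminus B$ such that $f<e$ and $B-e+f$ is a basis of $M|H$.
Such an $f$ is a {\it witness\/} for $e$. The good bases are those of
internal activity zero. The following facts are standard.

\begin{proposition}
\label{prop:known}
{\rm \cite[Theorem~9]{St77}, \cite{Bj}} \
For any linear order on $E$, the number of good bases in $H$ equals
$c(H)$. It is positive if and only if $M|H$ has no coloops.
The ring $\k[\x]/I_M$ has exactly $c(H)$ minimal syzygies of multidegree
$H$, and they lie in homological degree $|H|-\rank(H)$. There are no
minimal syzygies in multidegrees that are not squarefree.
\end{proposition}

For a flat $F$ and an integer $h$, let $a_h(F)$ be the sum of the numbers
$c(H)$ over all $h$-element sets $H$ with closure $F$. The numbers
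$$
s_i \quad = \quad a_{i+r}(E)
$$
count the minimal $i$-th syzygies of degree $i+r$. We refer to them as the
{\it last row\/} of the Betti table.

\begin{lemma}
\label{lem:rows}
With both sums running over all flats $F$ of $M$, we have
$$
\beta_i=\sum_F a_{i+\rank(F)}(F)
\qquad\text{and}\qquad
t_i=\sum_F(-1)^{r-\rank(F)}\,a_{i+r}(F).
$$
\end{lemma}

\proof
The first formula restates Proposition~\ref{prop:known}. For the second,
recall that $T_M(x,1)=\sum_I(x-1)^{r-|I|}$, where $I$ runs over the
independent sets. Therefore
\begin{equation}
\label{eq:t-expanded}
t(q)\;=\;\sum_I(-1)^{r-|I|}\,q^{|I|-r}(1+q)^{m-|I|}.
\end{equation}
Since $q^{|I|}(1+q)^{m-|I|}=\sum_{H\supseteq I}q^{|H|}$, this equals
$\sum_H(-1)^{r-\rank(H)}c(H)\,q^{|H|-r}$.
\endproof

In both sums the flat $F=E$ contributes $s_i$. To bound the other terms
we shall remove some elements from a non-spanning set and replace them
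by elements outside its closure. The next two lemmas control these steps.

\begin{lemma}
\label{lem:remove}
For every flat $F$ and every $h$ we have
$\,m\cdot a_{h-1}(F)\geq(h-2r)\cdot a_h(F)$.
\end{lemma}

\proof
The number $a_h(F)$ counts pairs $(H,B)$ such that $|H|=h$, the closure of
$H$ is $F$, and $B$ is good in $H$. Given such a pair, choose one witness
for each element of $B$. At least $h-2r$ elements $f\in H$ are neither in
$B$ nor among the chosen witnesses. For each of them, $(H-f,B)$ is a pair
counted by $a_{h-1}(F)$. Every pair of the latter kind arises at most $m$
times.
\endproof

\begin{lemma}
\label{lem:add}
Let $F$ be a flat, and let $\K$ be a family of subsets of $E\setminus F$,
each of which spans $M/F$ and has no coloops as a restriction of $M/F$.
Then
$$
a_h(E)\quad\geq\quad\sum_{K\in\K}a_{h-|K|}(F).
$$
\end{lemma}

\proof
By Proposition~\ref{prop:known}, applied to $M/F$, each $K\in\K$ contains
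a basis $B_K$ of $M/F$ that is good in $K$. Let $H$ have closure $F$, and
let $B$ be good in $H$. The union of any basis of $F$ and any basis of
$M/F$ is a basis of $M$. Hence $B\cup B_K$ is a basis of $M$, and all
witnesses for the elements of $B$ and $B_K$ remain witnesses. So
$B\cup B_K$ is good in the spanning set $H\cup K$. The triple $(H,B,K)$
is recovered from $(H\cup K,\,B\cup B_K)$ by intersecting with $F$ and
with $E\setminus F$.
\endproof

\bigskip

\section{Dominance of the Last Row}
\label{sec:last}

The new elements in Lemma~\ref{lem:add} will be chosen at random.
A {\it $p$-random subset\/} of a set contains each element independently
with probability $p$. The following lemma is a variant of Karger's
sampling theorem for matroids \cite{Ka}.

\begin{lemma}
\label{lem:sample}
Suppose that $M$ has $k$ pairwise disjoint spanning sets.

\smallskip
\noindent
{\rm\bf (a)} \ A $p$-random subset of their union fails to span $M$ with
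probability at most $r(1-p)^k$.

\smallskip
\noindent
{\rm\bf (b)} \ Summing over all flats $F\neq E$, we have
$$
\sum_{F\neq E}(1-p)^{|E\setminus F|}\quad\leq\quad
\bigl(1+N(1-p)^k\bigr)^r-1.
$$
\end{lemma}

\proof
Let $R$ be a $p$-random subset of $E$. Reveal its intersections with the
$k$ spanning sets one after another, and let $d_j$ be the corank of the
part revealed after $j$ steps. Thus $d_0=r$. The $j$-th spanning set
contains $d_{j-1}$ elements that are independent modulo the part revealed
earlier, and $d_j$ is at most the number of these that are missing from
$R$. Hence, conditionally on the first $j-1$ steps, $d_j$ is bounded by a
binomial variable with parameters $d_{j-1}$ and $1-p$. By induction,
$$
\E[d_k]\leq r(1-p)^k
\qquad\text{and}\qquad
\E[y^{d_k}]\leq\bigl(1+(y-1)(1-p)^k\bigr)^r \quad\text{for } y\geq 1.
$$
The first inequality gives (a).

The sum in (b) is the expected number of proper flats that contain $R$.
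If $R$ has corank $d$, then each of these flats is spanned by $R$ and at
most $d-1$ flats of rank one. Their number is therefore at most
$\sum_{j<d}N^j\leq N^d-1\leq N^{d_k}-1$. Now take $y=N$.
\endproof

\proofof{Theorem~\ref{th:tutte}}
Since $N$ is only required to be an upper bound, we may enlarge it and
assume that $\delta k=90\ln N$. Put
$$
h=i+r=\delta m,\qquad \rho=\delta/8,\qquad p=\rho/(1+\rho).
$$
As $\delta\leq 1$ and $N\geq 2$, we have $k>62$. As $m\geq kr$, we have
$h\geq\delta kr>62r$. Moreover $p\geq\delta/9$ and
$\lfloor k/2\rfloor\geq 2k/5$, so that
\begin{equation}
\label{eq:small}
(1-p)^k\leq N^{-10}
\qquad\text{and}\qquad
(1-p)^{\lfloor k/2\rfloor}\leq N^{-4}.
\end{equation}

Fix a flat $F$ of corank $j\geq 1$, and set $D=E\setminus F$. Let $\K$ be
the family of all $K\subseteq D$ that have at most $h/4$ elements and
contain two disjoint spanning sets of $M/F$. This family satisfies the
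hypothesis of Lemma~\ref{lem:add}, and $|K|\geq j$ for all $K\in\K$.

We claim that a $p$-random subset $K$ of $D$ lies in $\K$ with
probability at least $1/4$. The $k$ disjoint bases of $M$ meet $D$ in
disjoint spanning sets of $M/F$. Form two groups of $\lfloor k/2\rfloor$
of these sets, and apply Lemma~\ref{lem:sample}\,(a) to each group. By
(\ref{eq:small}), the probability that $K$ does not contain two disjoint
spanning sets is at most $2rN^{-4}\leq 2N^{-3}\leq 1/4$. The expected
size of $K$ is at most $\rho m=h/8$, so $|K|>h/4$ has probability at most
$1/2$. This proves the claim. Since $p/(1-p)=\rho$, it can be written as
\begin{equation}
\label{eq:K}
\sum_{K\in\K}\rho^{|K|}\quad\geq\quad\frac14\,(1-p)^{-|D|}.
\end{equation}

For every $h'\geq 3h/4$ we have $(h'-2r)/m\geq h/(8m)=\rho$, and
Lemma~\ref{lem:remove} gives $a_{h'-1}(F)\geq\rho\,a_{h'}(F)$. Let $u$ be
either $0$ or $j$. For $K\in\K$ we have $u\leq|K|\leq h/4$, and hence
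$$
a_{h-|K|}(F)\;\geq\;\rho^{|K|-u}\,a_{h-u}(F)\;\geq\;\rho^{|K|}\,a_{h-u}(F).
$$
Summing over $\K$, and using Lemma~\ref{lem:add} and (\ref{eq:K}), we
obtain
\begin{equation}
\label{eq:key}
a_{h-u}(F)\quad\leq\quad 4\,(1-p)^{|E\setminus F|}\;s_i .
\end{equation}

By Lemma~\ref{lem:sample}\,(b) and (\ref{eq:small}), the sum of
$(1-p)^{|E\setminus F|}$ over all proper flats is at most
$(1+N^{-9})^r-1\leq 2N^{-8}$. We now sum (\ref{eq:key}) over all proper
flats, once with $u=j$ and once with $u=0$. Lemma~\ref{lem:rows} gives
$$
0\,\leq\,\beta_i-s_i\,\leq\, 8N^{-8}s_i
\qquad\text{and}\qquad
|t_i-s_i|\,\leq\, 8N^{-8}s_i .
$$
Both assertions follow, because $s_i\leq\beta_i$ and
$16N^{-8}\leq N^{-4}\leq e^{-\delta k/25}$.
\endproof

\begin{example}
\label{ex:log} \rm
Let $M$ be the cycle matroid of a path of length $r$ in which every edge
is replaced by $k$ parallel edges. It has $k$ disjoint bases, and we may
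take $N=r$. The function $c$ is multiplicative over the parallel classes.
For a nonempty subset $H$ of one class we have $c(H)=|H|-1$, and
$c(\emptyset)=1$. Put
$\sigma=\sum_{l\geq1}\binom{k}{l}(l-1)=(k-2)2^{k-1}+1$. Then
$$
\beta=(\sigma+1)^r,\qquad \sum_i s_i=\sigma^r,\qquad t(1)=(\sigma-1)^r.
$$
Let $r\to\infty$ and $k=\lfloor\frac12\log_2 r\rfloor$. Then
$\sigma=o(r)$, so both $\sum_i s_i$ and $t(1)$ are $o(\beta)$.

On the other hand, choose $H$ with probability $c(H)/\beta$. Its
intersections with the parallel classes are independent, and their sizes
have mean $k/2+O(1)$ and variance $O(k)$. By Chebyshev's inequality,
$|H|\geq m/4$ with probability $1-o(1)$. So the indices $i$ with
$\delta<1/4$ contribute only $o(\beta)$ to $\sum\beta_i$ and to
$\sum|t_i|$. Consequently, each part of Theorem~\ref{th:tutte} fails for
some $i$ with $\delta\geq 1/4$, even if $e^{-\delta k/25}$ is replaced by
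$1/2$.
\end{example}

\bigskip

\section{The Binomial Law}
\label{sec:binomial}

We next study the last row itself. Since $c(H)$ does not depend on the
order of $E$, we may choose that order at random and apply Harris'
inequality \cite{Ha}: increasing events in a product of linearly ordered
probability spaces are positively correlated. This idea comes from the
work of Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP} on permutation
Tutte polynomials.

Let $\tau$ be the number of bases of $M$. Put $s=\sum_i s_i$ and
$b_i=2^{-g}\binom{g}{i}$.

\begin{proposition}
\label{prop:last}
Suppose that every cocircuit of $M$ has at least $k\geq 3$ elements. Then
\begin{enumerate}
\item[(a)] $s\geq\tau\,2^g\,(1-2/k)^r$;
\item[(b)] the ratio $s_i/b_i$ is a nondecreasing function of $i\in\{0,\ldots,g\}$;
\item[(c)] $\sum_i i\,s_i/s\,\leq\, g/2+2r/k$.
\end{enumerate}
\end{proposition}

\proof
Choose a basis $B$ of $M$ uniformly at random, and then a $\frac12$-random
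subset $X$ of $E\setminus B$. Order $E$ by independent uniform labels
$v_e\in[0,1]$. Let $A$ be the event that $B$ is good in $B\cup X$. By
Proposition~\ref{prop:known},
$$
s_i\quad=\quad\tau\,2^g\cdot\P(A \text{ and } |X|=i).
$$
Thus $s_i/b_i$ is proportional to $\P(A \mid |X|=i)$. Enlarging $X$
preserves $A$, which proves (b).

Now condition on $B$. For $e\in B$ let $C_e$ be its fundamental
cocircuit, and let $y_e$ be the number of $f\in X\cap C_e$ with
$v_f<v_e$. These $f$ are the witnesses for $e$, so $A$ is the event that
$y_e\geq1$ for all $e\in B$. Each $y_e$ is a nondecreasing function of
the following independent variables: the labels $v_e$ for $e\in B$, the
negated labels $-v_f$ for $f\notin B$, and the indicators of the events
$f\in X$. Given $X$, the variable $y_e$ is uniform on
$\{0,\ldots,|X\cap C_e|\}$. Since $|X\cap C_e|$ is binomial with
parameters $|C_e|-1$ and $\frac12$, we have
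$$
\E\left[\frac{1}{1+|X\cap C_e|}\right]\;\leq\;\frac{2}{|C_e|}\;\leq\;\frac2k .
$$
Hence $\P(y_e=0\mid B)\leq 2/k$ and $\P(y_e\leq1\mid B)\leq 4/k$. Harris'
inequality yields
$$
\P(A\mid B)\geq(1-2/k)^r
\qquad\text{and}\qquad
\P(y_e\leq 1\mid A,B)\leq 4/k .
$$
The first of these inequalities gives (a).

Given an outcome in $A$, call $f\in X$ {\it pivotal\/} if $B$ is not good
in $B\cup X-f$, and let $Y$ be the number of pivotal elements. A pivotal
element is the only witness for some $e\in B$, so $\E[Y\mid A]\leq 4r/k$.
Removing $f$ from $X$ is a measure-preserving bijection from the outcomes
in $A$ with a marked non-pivotal $f\in X$ to the outcomes in $A$ with a
marked $f\notin B\cup X$. Therefore
$\E[\,|X|-Y\mid A]=\E[\,g-|X|\mid A]$, and (c) follows.
\endproof

\proofof{Theorem~\ref{th:binomial}}
Every cocircuit meets every basis, so Proposition~\ref{prop:last}
applies. Note that $k>249$ and $g\geq(k-1)r$.

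We first compare the last row with the binomial distribution. Put
$\Delta_j=\sum_{i\leq j}(b_i-s_i/s)$. By
Proposition~\ref{prop:last}\,(b), the summands are first nonnegative and
then nonpositive, and their total is zero. So all $\Delta_j$ are
nonnegative, and their maximum $\Delta$ satisfies
$\sum_i|b_i-s_i/s|=2\Delta$. The sum of all $\Delta_j$ is the difference
of the means of the two distributions, which is at most $2r/k$ by
Proposition~\ref{prop:last}\,(c). We also have
$\Delta_{j-1}\geq\Delta_j-b_j\geq\Delta_j-g^{-1/2}$. Descending from an
index where the maximum is attained, we find
$$
\frac{2r}{k}\;\geq\;\sum_j\Delta_j\;\geq\;
\sum_{l\geq0}\max\bigl(0,\,\Delta-l\,g^{-1/2}\bigr)\;\geq\;
\frac{\Delta^2g^{1/2}}{2}.
$$
Consequently,
\begin{equation}
\label{eq:tv}
\sum_i\Bigl|\,b_i-\frac{s_i}{s}\Bigr|\;\leq\;
4\left(\frac{r^2}{k^2g}\right)^{1/4}\;\leq\;
5\left(\frac{r}{k^3}\right)^{1/4}.
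\end{equation}

It remains to bound $\beta-s$. If $i+r\geq m/4$, then
$\beta_i-s_i\leq e^{-k/100}\beta_i$ by Theorem~\ref{th:tutte}\,(b).
All other indices satisfy $i<g/4$. The number $\beta_i$ counts pairs
consisting of an independent set $B$ and certain $i$-element subsets of
$\mathrm{cl}(B)\setminus B$. There are at most $2^r\tau$ independent
sets, and $|\mathrm{cl}(B)\setminus B|\leq g$. So Hoeffding's inequality
and Proposition~\ref{prop:last}\,(a) give
$$
\sum_{i<g/4}\beta_i\;\leq\;2^r\tau\sum_{i<g/4}\binom gi\;\leq\;
2^r\tau\,2^ge^{-g/8}\;\leq\;4^re^{-g/8}\,s\;\leq\;e^{-k/9}\,s .
$$
Hence $\beta-s\leq 2e^{-k/100}\beta$. Since $s_i\leq\beta_i$ for all $i$,
it follows that
$$
\sum_i|\beta_i/\beta-s_i/s|\;\leq\;2(\beta-s)/\beta\;\leq\;4e^{-k/100}.
$$
Together with (\ref{eq:tv}) this proves the theorem.
\endproof

\begin{example}
\label{ex:cube} \rm
Return to the matroid of Example~\ref{ex:log}, for which $g=(k-1)r$. The
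distribution $(\beta_i/\beta)$ is that of a sum of $r$ independent
variables, each with variance $O(k)$ and with mean
$$
\frac{1}{\sigma+1}\sum_{l\geq1}\binom kl(l-1)^2
\;=\;\frac{2^{k-2}(k^2-3k+4)-1}{(k-2)2^{k-1}+2}
\;=\;\frac{k-1}{2}+\frac{1}{k-2}+O(2^{-k}).
$$
If $k\to\infty$ and $k^3=o(r)$, then its mean exceeds $g/2$ by about
$r/k$. This is much larger than the standard deviation $O(\sqrt{rk})$ of
either distribution. So the left-hand side in Theorem~\ref{th:binomial}
tends to $2$.
\end{example}

\bigskip

\section{Complete and Complete Multipartite Graphs}
\label{sec:exact}

We close with a family in which all Betti numbers can be found exactly.
Fix a symmetric $d\times d$ matrix $Q$ with entries in $\{0,1\}$. For
$\n=(n_1,\ldots,n_d)$ let $G_\n$ be the graph that has $n_a$ vertices of
type $a$, and in which distinct vertices of types $a$ and $b$ are
adjacent if and only if $Q_{ab}=1$. The matrix $Q=(1)$ gives the complete
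graphs. The matrix whose zeros are exactly its diagonal entries gives the
complete $d$-partite graphs.

Let $e(\n)$ be the number of edges of $G_\n$, and let $\psi_\n(q)$ be the
polynomial $\psi$ for the cycle matroid of $G_\n$. Let
$\Phi_\n(z)=\sum_I z^{|I|}$, where $I$ runs over the forests of $G_\n$.
In this section $\x=(x_1,\ldots,x_d)$ and $\t=(t_1,\ldots,t_d)$ are
vectors of formal variables, and $\n!=n_1!\cdots n_d!$.

\begin{theorem}
\label{th:exact}
The Betti numbers of the cographic ideals of the graphs $G_\n$ are given
by
$$
\sum_\n\psi_\n(q)\,\frac{\x^\n}{\n!}\quad=\quad
\left(\,\sum_\n(1+q)^{e(\n)}\;\Phi_\n\Bigl(\frac{-q}{1+q}\Bigr)\,
\frac{(-\x/q)^\n}{\n!}\right)^{-q}.
$$
Here $\Phi_\n(z)/\n!$ is the coefficient of $\t^\n$ in
$$
\det\bigl(\mathrm{Id}-z\,\mathrm{diag}(\t)\,Q\bigr)\cdot
\exp\Bigl(t_1+\cdots+t_d+z\,\n^TQ\,\t-\frac z2\,\t^TQ\,\t\Bigr).
$$
\end{theorem}

\proof
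Regard a set $H$ of edges of $G_\n$ as a graph on all
$n=n_1+\cdots+n_d$ vertices, and let $\kappa(H)$ be its number of
components. Give it the weight
$$
w(H)\quad=\quad q^{|H|}\sum_{I\subseteq H\text{ forest}}(-1)^{|I|}.
$$
This weight is multiplicative over components. Summing first over the
sets $H$ that contain a given forest, we get
$$
\sum_Hw(H)\;=\;\sum_I(-q)^{|I|}(1+q)^{e(\n)-|I|}\;=\;
(1+q)^{e(\n)}\,\Phi_\n\Bigl(\frac{-q}{1+q}\Bigr).
$$
Let $W(\x)$ be the exponential generating function of these sums. By the
exponential formula, $W(\x)^y$ is the exponential generating function of
the sums $\sum_Hw(H)\,y^{\kappa(H)}$. Since $\rank(H)=n-\kappa(H)$,
Proposition~\ref{prop:known} gives
$$
\psi_\n(q)\;=\;\sum_Hc(H)\,q^{|H|-\rank(H)}\;=\;
\sum_Hw(H)\,(-q)^{\kappa(H)-n}.
$$
The first assertion follows by setting $y=-q$ and replacing $\x$ by
$-\x/q$.

For the second assertion, let $t_a(\x)$ be the exponential generating
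function for trees with a root of type $a$, where each edge has weight
$z$. Then $t_a=x_a\exp(z\,(Q\t)_a)$. Trees with a marked vertex are
counted by $t_1+\cdots+t_d$, and trees with a marked edge by
$\frac z2\t^TQ\t$. A tree has one more vertex than it has edges, so the
difference of these two series counts unrooted trees. Its exponential
counts forests. The stated coefficient is what Good's multivariate
Lagrange inversion formula \cite{Go} gives for this exponential.
\endproof

For the complete graph $K_n$ the second assertion is equivalent to a
formula of Tak\'acs \cite{Ta}. It reads $\Phi_n(z)=h_n-nz\,h_{n-1}$, where
$$
h_j\quad=\quad\sum_{l\geq0}\binom{j}{2l}\,(2l-1)!!\;(-z)^l\,(1+nz)^{j-2l}.
$$
These are rescaled Hermite polynomials. At $z=-1$ they give the formula
of \cite[\S 5]{NPS} for the last Betti number. The first values of
$\psi_n$ are
$$
\begin{array}{l}
\psi_3(q)=1+q,\qquad\quad \psi_4(q)=1+7q+12q^2+6q^3,\\[.05in]
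\psi_5(q)=1+37q+215q^2+480q^3+510q^4+260q^5+51q^6 .
\end{array}
$$
For large $n$, Theorem~\ref{th:tutte} leads to a simpler description.

\begin{corollary}
\label{cor:Kn}
Let $g=\binom{n-1}{2}$, and let $n\to\infty$ in such a way that
$i/g\to p\in(0,1]$. Then the $i$-th Betti number of the cographic ideal
of $K_n$ satisfies
$$
\beta_i\quad\sim\quad e^{-1/(2p)}\;n^{n-2}\,\binom gi .
$$
\end{corollary}

\proof
The graph $K_n$ has $\lfloor n/2\rfloor$ disjoint spanning trees. So, by
Theorem~\ref{th:tutte}, $\beta_i$ is asymptotic to the coefficient $t_i$
in (\ref{eq:t}). Let $f_j$ be the number of spanning forests of $K_n$
with $j+1$ components; thus $f_0=n^{n-2}$. By (\ref{eq:t-expanded}),
$$
\frac{t_i}{f_0\binom gi}\quad=\quad
\sum_{j\geq0}(-1)^j\,\frac{f_j}{f_0}\,\prod_{l=1}^j\frac{g+l}{i+l}.
$$
R\'enyi \cite{Re} proved that $f_j/f_0\to 1/(2^j\,j!)$ for fixed $j$.
Hence the $j$-th term tends to $(-1/(2p))^j/j!$.

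To pass to the limit in the sum, let $j\geq1$. A forest with components
of sizes $n_0,\ldots,n_j$ lies in $n^{j-1}n_0\cdots n_j\geq n^{j-1}(n-j)$
spanning trees, and each spanning tree contains $\binom{n-1}{j}$ forests
with $j+1$ components. So $f_j/f_0\leq 1/j!$, and the $j$-th term has
absolute value at most $(g/i)^j/j!$. The corollary follows by dominated
convergence.
\endproof

\bigskip

\end{document}
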